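\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\qed}{\hfill\IEEEQED}

\begin{document}

\title{Second- and Third-Order Asymptotics of the Entanglement Cost of Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entanglement needed to prepare $n$ copies of a mixed bipartite state with fidelity $1-\varepsilon$ is studied beyond the first order. A tilted information operator is introduced, and the second-order term is shown to be Gaussian, with the variance of this operator as the dispersion. The result holds for every entangled full-rank state whose cost has a finite-letter formula, which includes all entangled full-rank states of two qubits. The converse carries over the perturbation approach that Watanabe used for the Gray-Wyner network, with a polynomial filter in place of the change of measure. Its remainder is $O(n^{1/3})$, and this order is exact: for every mixed entangled Bell-diagonal state, the third-order term is $-\Theta(n^{1/3})$, whereas it is logarithmic for pure states.
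\end{abstract}

\section{Introduction}

This paper concerns entanglement dilution at a fixed error level. Two parties share a maximally entangled state of rank $M$, and they must turn it into $n$ copies of a state $\rho$ by local operations and classical communication (LOCC) \cite{BDSW}. The optimal first-order rate is the entanglement cost, which equals the regularized entanglement of formation \cite{HHT}. For pure states, the second-order term is known as well \cite{KH,DL}.

Much less is known for mixed states. There are one-shot bounds \cite{BD}, exponential converse bounds \cite{Kondra}, and a regularized formula for the strong converse exponent \cite{GA}. Second-order results exist for the reverse task of distillation from some mixed states \cite{FWTD}. The first-order cost has been evaluated for special families \cite{VDC} and, very recently, for all two-qubit states \cite{Dong}. To our knowledge, the second-order term of the cost has remained open even for two-qubit Werner states.

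The difficulty is that the parties may choose how to decompose the target into pure states, and these pure states may be entangled across the copies. The decomposition plays the role of an auxiliary random variable. Watanabe \cite{Wat} overcame the corresponding classical difficulty for the Gray-Wyner network in two steps. He defined a tilted information density, following Kostina and Verd\'u \cite{KV}, and showed that it does not depend on the optimal auxiliary variable. He then refined the perturbation approach of Gu and Effros \cite{GE}, in which the source is reweighted toward an event of interest and a weak converse is applied to the reweighted source. We follow this plan.

\subsection{Contributions}

Let $M^*(n,\varepsilon)$ be the least rank that achieves fidelity $1-\varepsilon$. Under a regularity condition, we prove that
\[
\log M^*(n,\varepsilon)=nE_C(\rho)+\sqrt{nV}\,\Q^{-1}(\varepsilon)+O(n^{1/3}),
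\]
where $V$ is the variance of a tilted information operator $J$. For a full-rank state, regularity is equivalent to $E_C(\rho)=E_F(\rho)$, and the expansion extends to any finite-letter formula for $E_C(\rho)$.\footnote{States whose cost requires unbounded regularization are not covered, and neither are certain rank-deficient states. See Section~\ref{sec:discussion}.} For two qubits, $V$ is an explicit function of the concurrence.

We also show that the remainder is not an artifact of the proof. When $J$ commutes with $\rho$ and a nondegeneracy condition holds, the third-order term is negative and of order exactly $n^{1/3}$. Consequently, a mixed Bell-diagonal state and a pure state of equal concurrence have the same cost up to the second order, but the mixed state is cheaper by $\Theta(n^{1/3})$. The saving comes from decompositions that are entangled across the copies, although such decompositions are useless at the first two orders.

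In the converse, we cannot condition on an event, because projecting onto an eigenspace of $J$ summed over the copies may create much entanglement. We reweight by a polynomial of degree $O(n^{1/3})$ instead. Chebyshev filters with controlled entanglement are familiar from area laws and local reversibility \cite{AKLV,KAAV}. The duality argument by which additivity yields a weak converse for all correlated vectors is adapted from \cite{AB,Pom,Shor}.

\subsection{Paper Organization}

Section~\ref{sec:problem} fixes notation and states the problem. Section~\ref{sec:tilted} develops the tilted information operator. Section~\ref{sec:coding} states and proves the two coding theorems. Section~\ref{sec:qubits} evaluates them for two qubits, and Section~\ref{sec:discussion} lists what remains open.

\section{Problem Formulation}\label{sec:problem}

\subsection{Notations}

Hilbert spaces are finite dimensional and logarithms are natural. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$, and $\Q$ is the standard normal upper tail function. Entanglement of $n$ copies of $AB$ always refers to the cut $A^n:B^n$. For an operator $J$ on $AB$, we write $J^{(n)}=\sum_{i=1}^nJ_i$, where $J_i$ acts on the $i$th copy.

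For a bipartite vector $\xi$ with Schmidt coefficients $s_i$, let $\|\xi\|_*=\sum_is_i$. If $\xi$ is a unit vector, its entanglement entropy is $H(\xi)=-\sum_is_i^2\log s_i^2$. Since the Shannon entropy is at most the R\'enyi entropy of order $1/2$, every $\xi\ne0$ satisfies
\begin{equation}\label{eq:renyi}
H(\xi/\|\xi\|)\le\log\big(\|\xi\|_*^2/\|\xi\|^2\big).
\end{equation}
The projective norm $\|O\|_\pi$ of an operator is the infimum of $\sum_j\|A_j\|\|B_j\|$ over all decompositions $O=\sum_jA_j\otimes B_j$. It is submultiplicative and dominates the operator norm. It also satisfies $\|J^{(n)}\|_\pi\le n\|J\|_\pi$ and $\|O\xi\|_*\le\|O\|_\pi\|\xi\|_*$.

\subsection{Entanglement Dilution}

The states that LOCC can produce from a maximally entangled state of rank $M$ are exactly the mixtures of vectors of Schmidt rank at most $M$ \cite{Nielsen,TH}. We denote this set of states on $A^nB^n$ by $\mathcal S_M$.

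\begin{definition}
For a state $\rho$ on $AB$ and $0<\varepsilon<1$, let
\[
F^*(n,M):=\max_{\sigma\in\mathcal S_M}F(\sigma,\rho^{\otimes n}),\qquad
M^*(n,\varepsilon):=\min\{M:F^*(n,M)\ge1-\varepsilon\}.
\]
\end{definition}

An ensemble of $\rho$ is a finite family $\{p_x,\phi_x\}$ of positive probabilities and unit vectors with $\rho=\sum_xp_x\ket{\phi_x}\bra{\phi_x}$. The entanglement of formation $E_F(\rho)$ is the minimum of $\sum_xp_xH(\phi_x)$ over ensembles, and a minimizer is called optimal. The function $E_F$ is convex, and it is subadditive on tensor products.

\begin{proposition}[\cite{HHT}]
The entanglement cost is $E_C(\rho)=\lim_nE_F(\rho^{\otimes n})/n=\inf_nE_F(\rho^{\otimes n})/n$.
\end{proposition}

In particular, $E_C(\rho)=E_F(\rho)$ holds if and only if $E_F(\rho^{\otimes n})=nE_F(\rho)$ for all $n$.

\section{Tilted Information Operator}\label{sec:tilted}

We call a Hermitian operator $J$ on $AB$ \emph{supporting} at $\rho$ if $\tr\rho J=E_F(\rho)$ and $\bra\phi J\ket\phi\le H(\phi)$ for all unit vectors $\phi$. Given an ensemble, let $\alpha_x=\tr_B\ket{\phi_x}\bra{\phi_x}$ and $K_x=-(\log\alpha_x)\otimes I$, where the logarithm is taken on the support. The first lemma is the counterpart of the pointwise identity for the tilted information density in \cite{Wat}.

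\begin{lemma}\label{lem:identity}
If $J$ is supporting at $\rho$, then every optimal ensemble satisfies
\begin{equation}\label{eq:identity}
J\phi_x=K_x\phi_x\quad\text{for all }x.
\end{equation}
Moreover, $K_x\ge J$ whenever $\alpha_x$ is invertible.
\end{lemma}
\begin{IEEEproof}
Let $\alpha$ be an invertible state on $A$. By nonnegativity of the relative entropy, every unit vector $\xi$ satisfies $\bra\xi J\ket\xi\le H(\xi)\le\bra\xi(-\log\alpha)\otimes I\ket\xi$. Hence $(-\log\alpha)\otimes I\ge J$, which proves the last claim.

The inequalities $\bra{\phi_x}J\ket{\phi_x}\le H(\phi_x)$ hold with equality on average, so each is an equality. Take $\alp=(1-\delta)\alpha_x+\delta I/\dim A$ and $D_\delta=(-\log\alpha)\otimes I-J\ge0$. Then $\bra{\phi_x}D_\delta\ket{\phi_x}=D(\alpha_x\|\alpha)\le-\log(1-\delta)$, and therefore
\[
\|D_\delta\phi_x\|^2\le\|D_\delta\|\,\bra{\phi_x}D_\delta\ket{\phi_x}=O(\delta\log(1/\delta)).
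\]
On the other hand, $D_\delta\phi_x\to(K_x-J)\phi_x$ as $\delta\to0$.
\end{IEEEproof}

An optimal ensemble defines a random variable $Z$ as follows. Draw $x$ with probability $p_x$, draw an eigenvalue $\lambda$ of $\alpha_x$ (counted with multiplicity) with probability $\lambda$, and set $Z=-\log\lambda$. By \eqref{eq:identity},
\begin{equation}\label{eq:moments}
\Ex[Z]=E_F(\rho)=\tr\rho J,\qquad\Ex[Z^2]=\sum_xp_x\|K_x\phi_x\|^2=\tr\rho J^2.
\end{equation}
Thus
\[
V:=\tr\rho J^2-(\tr\rho J)^2
\]
equals the variance of $Z$, and it depends neither on the supporting operator nor on the optimal ensemble.

\begin{definition}
A supporting operator $J$ at $\rho$ is a \emph{tilted information operator} if
\begin{equation}\label{eq:weak}
\bra\xi J^{(n)}\ket\xi\le H(\xi)
\end{equation}
for all $n$ and all unit vectors $\xi$ on $A^nB^n$. The state $\rho$ is \emph{regular} if it has a tilted information operator.
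\end{definition}

Averaging \eqref{eq:weak} over an ensemble of $\rho^{\otimes n}$ shows that a regular state has $E_C(\rho)=E_F(\rho)$. For full-rank states, nothing more is required.

\begin{lemma}\label{lem:fullrank}
A full-rank state $\rho$ has a unique supporting operator $J$, which is the derivative of $E_F$ at $\rho$. If $E_C(\rho)=E_F(\rho)$, then $J$ is a tilted information operator. If $\rho$ is entangled, then $V>0$.
\end{lemma}
\begin{IEEEproof}
The convex function $E_F$ has a supporting affine function at the interior point $\rho$. On states, this function can be written as $\sigma\mapsto\tr\sigma J$, and then $J$ is supporting. The vectors of an optimal ensemble span the whole space, so \eqref{eq:identity} determines $J$. A convex function with a unique subgradient at an interior point is differentiable there.

Suppose that $E_C(\rho)=E_F(\rho)$, and let $\hat J$ be the supporting operator at the full-rank state $\rho^{\otimes n}$. The vectors $\phi_{x^n}=\phi_{x_1}\otimes\cdots\otimes\phi_{x_n}$ form an optimal ensemble of $\rho^{\otimes n}$. Applying Lemma~\ref{lem:identity} to $\rho^{\otimes n}$ and then to $\rho$ gives
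\[
\hat J\phi_{x^n}=\sum_{i=1}^n(K_{x_i})_i\,\phi_{x^n}=J^{(n)}\phi_{x^n}.
\]
These vectors span the space, so $\hat J=J^{(n)}$ and \eqref{eq:weak} follows.

Finally, if $V=0$, then $J=E_F(\rho)I$. Evaluating $J$ on a product vector then gives $E_F(\rho)=0$.
\end{IEEEproof}

\section{Coding Theorems}\label{sec:coding}

We first state the results. Theorem~\ref{thm:second} is proved in Sections~\ref{sec:ach} and~\ref{sec:conv}, and Theorem~\ref{thm:third} in Section~\ref{sec:third}.

\begin{theorem}\label{thm:second}
Let $\rho$ be regular with $V>0$, and let $0<\varepsilon<1$. There is a constant $c_1$ such that, for all large $n$,
\[
-c_1n^{1/3}\le\log M^*(n,\varepsilon)-nE_C(\rho)-\sqrt{nV}\,\Q^{-1}(\varepsilon)\le c_1.
\]
\end{theorem}

\begin{corollary}
Let $\rho$ be entangled and of full rank, and suppose that $E_C(\rho)=E_F(\rho^{\otimes\ell})/\ell$ for some $\ell$. Then the conclusion of Theorem~\ref{thm:second} holds with $V=V(\rho^{\otimes\ell})/\ell>0$.
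\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:fullrank}, Theorem~\ref{thm:second} applies to $\rho^{\otimes\ell}$. Use it with $\lfloor n/\ell\rfloor$ and $\lceil n/\ell\rceil$ blocks, and note that $M^*(n,\varepsilon)$ is nondecreasing in $n$.
\end{IEEEproof}

\begin{theorem}\label{thm:third}
Let $\rho$ have a tilted information operator $J$ with $[J,\rho]=0$ and $V>0$. Suppose that some optimal ensemble has invertible marginals $\alpha_x$ and satisfies
\begin{equation}\label{eq:eta}
\eta:=\sum_xp_x\bra{\phi_x}J(K_x-J)J\ket{\phi_x}>0.
\end{equation}
Then there is $c_2>0$ such that, for every $0<\varepsilon<1$ and all large $n$,
\[
\log M^*(n,\varepsilon)\le nE_C(\rho)+\sqrt{nV}\,\Q^{-1}(\varepsilon)-c_2n^{1/3}.
\]
\end{theorem}

By Lemma~\ref{lem:identity}, $\eta$ is never negative, so \eqref{eq:eta} is only a nondegeneracy condition.

In the proofs, $R:=E_F(\rho)=E_C(\rho)$, and $S_n$ is the outcome of measuring $J^{(n)}$ on $\rho^{\otimes n}$. It is a sum of $n$ bounded i.i.d.\ variables with mean $R$ and variance $V$. By the Berry-Esseen theorem,
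\begin{equation}\label{eq:BE}
\sup_u\left|\Pr(S_n>u)-\Q\Big(\frac{u-nR}{\sqrt{nV}}\Big)\right|=O(n^{-1/2}).
\end{equation}

\subsection{Proof of Achievability}\label{sec:ach}

We use the standard truncation protocol (cf.~\cite{BD}).

\begin{lemma}\label{lem:trunc}
Let $\rho^{\otimes n}=\sum_y\ket{\xi_y}\bra{\xi_y}$, and let the $P_y$ be projectors on $A^n$ of rank at most $M$. Then $F^*(n,M)\ge\sum_y\bra{\xi_y}P_y\ket{\xi_y}$.
\end{lemma}
\begin{IEEEproof}
Let $\Psi=\sum_y\xi_y\otimes\ket y$ and $\Xi=\sum_yP_y\xi_y\otimes\ket y$, and assume $\Xi\ne0$. Then $\Psi$ purifies $\rho^{\otimes n}$, and $\Xi/\|\Xi\|$ purifies a state in $\mathcal S_M$. Their squared overlap is $\|\Xi\|^2=\sum_y\bra{\xi_y}P_y\ket{\xi_y}$.
\end{IEEEproof}

Apply the lemma to the $n$-fold product of an optimal ensemble. Let $P_{x^n}$ project onto the eigenvalues of $\bigotimes_i\alpha_{x_i}$ that are at least $1/M$. This gives
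\[
F^*(n,M)\ge\Pr(Z_1+\cdots+Z_n\le\log M),
\]
where the $Z_i$ are independent copies of $Z$. The upper bound of Theorem~\ref{thm:second} follows from \eqref{eq:moments} and the Berry-Esseen theorem. \qed

\subsection{Proof of Converse}\label{sec:conv}

For a vector of small Schmidt rank, \eqref{eq:weak} bounds only the mean of $J^{(n)}$. To control its distribution, we perturb the vector toward large values of $J^{(n)}$ and apply \eqref{eq:weak} to the result.

Let $\Delta=2\|J\|_\pi$, so that the spectrum of $J^{(n)}$ lies in $[-n\Delta/2,n\Delta/2]$. Given $M$ and an integer $k\ge2$, put
\[
m=\log M+10k,\qquad w=\frac{n\Delta}{k^2},\qquad v(u)=\frac{u-m}{w}.
\]
Let $U_j$ be the Chebyshev polynomial of the second kind, $U_j(\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$, and define
\[
g(u)=\left[\frac1kU_{k-1}\Big(1+\frac{u-m}{n\Delta}\Big)\right]^3,\qquad y(u)=1+\frac12v(u)g(u)^2.
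\]
In the next two lemmas we assume $m\le n\Delta/2$.

\begin{lemma}\label{lem:perturb}
Every $\sigma\in\mathcal S_M$ satisfies $\tr\sigma\,y(J^{(n)})\le1+1/w$.
\end{lemma}
\begin{IEEEproof}
By linearity, it suffices to consider a unit vector $\chi$ of Schmidt rank at most $M$. Such a vector has $\|\chi\|_*^2\le M$.

The operator $X=I+(J^{(n)}-m)/(n\Delta)$ has $\|X\|_\pi\le2$. The recursion $U_{j+1}(X)=2XU_j(X)-U_{j-1}(X)$, with $U_0(X)=I$ and $U_1(X)=2X$, gives $\|U_j(X)\|_\pi\le5^j$ by induction. Hence the perturbed vector $\xi=g(J^{(n)})\chi$ satisfies
\[
\|\xi\|_*^2\le5^{6k}M\le e^m.
\]
If $\xi\ne0$, then \eqref{eq:weak} and \eqref{eq:renyi} yield
\[
\bra\xi(J^{(n)}-m)\ket\xi\le\|\xi\|^2\big(H(\xi/\|\xi\|)-m\big)\le-\|\xi\|^2\log\|\xi\|^2\le1.
\]
The final bound is trivial if $\xi=0$. The left side equals $2w\,(\bra\chi y(J^{(n)})\ket\chi-1)$, which proves the claim.
\end{IEEEproof}

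\begin{lemma}\label{lem:weight}
For $|u|\le n\Delta/2$, we have $y(u)>0$ and
\[
\frac1{y(u)}\le\mathbf 1[u\le m]+2\min\{1,v(u)^{-2}\}.
\]
\end{lemma}
\begin{IEEEproof}
Write $x=(u-m)/(n\Delta)\ge-1$, $v=v(u)=k^2x$, and $a=\min\{1,v^{-2}\}$.

Suppose $x\le0$, and write $1+x=\cos\vartheta$. Then $\sin^2\vartheta=|x|(2-|x|)\ge|x|$. Since $|U_{k-1}(\cos\vartheta)|\le\min\{k,1/|\sin\vartheta|\}$, we get $g(u)^2\le\min\{1,|v|^{-3}\}$. Thus $y(u)\ge1-a/2$ and $1/y(u)\le1+a$.

Suppose $x>0$. All roots of $U_{k-1}$ lie in $(-1,1)$, so $U_{k-1}(1+x)$ has nonnegative coefficients as a polynomial in $x$. From $U_{k-1}(1)=k$ and $U_{k-1}'(1)=k(k^2-1)/3\ge k^3/4$, we get $g(u)^2\ge(1+v/4)^6\ge1+3v/2$. Thus $y(u)\ge1+3v^2/4$ and $1/y(u)\le2a$.
\end{IEEEproof}

Now let $M=M^*(n,\varepsilon)$ and $k=\lceil n^{1/3}\rceil$, so that $w=\Theta(n^{1/3})$. Since $V>0$, we have $\Delta/2\ge\|J\|>R$. If $m>n\Delta/2$, the desired lower bound therefore holds for large $n$, and we may assume $m\le n\Delta/2$.

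Let $\sigma$ attain $F^*(n,M)$. Measuring $J^{(n)}$ cannot decrease the fidelity. The Cauchy-Schwarz inequality for the two outcome distributions, followed by Lemmas~\ref{lem:perturb} and~\ref{lem:weight}, gives
\begin{align*}
1-\varepsilon&\le\tr\big[\sigma\,y(J^{(n)})\big]\;\Ex\big[1/y(S_n)\big]\\
&\le\Big(1+\frac1w\Big)\Big(\Pr(S_n\le m)+2\,\Ex\big[\min\{1,v(S_n)^{-2}\}\big]\Big).
\end{align*}
By \eqref{eq:BE}, $S_n$ lies in any given interval of length $w$ with probability $O(n^{-1/6})$. Summing over the intervals $[m+jw,m+(j+1)w)$, $j\in\mathbb Z$, shows that the last expectation is $O(n^{-1/6})$. Using \eqref{eq:BE} once more, we obtain
\[
\Q\Big(\frac{m-nR}{\sqrt{nV}}\Big)\le\varepsilon+O(n^{-1/6}).
\]
Hence $m\ge nR+\sqrt{nV}\,\Q^{-1}(\varepsilon)-O(n^{1/3})$. Since $\log M=m-10k$, Theorem~\ref{thm:second} is proved. \qed

\subsection{Proof of the Third-Order Gain}\label{sec:third}

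Since $J$ commutes with $\rho$, we can split each vector of the product ensemble by functions of $J^{(n)}$ without changing the average state. We use functions that oscillate on the scale $n^{1/3}$. We first compute their effect on the fidelity, and then show that it can be made positive.

Let $\Upsilon(u)=(e^{iu}-1)/(iu)$, with $\Upsilon(0)=1$. For $\kappa>0$ and integers $j,l$, define
\begin{equation}\label{eq:G}
G_{jl}=-\kappa\,(j^2+jl+l^2)\,\Upsilon\big(\kappa(j^3-l^3)\big).
\end{equation}
For trigonometric polynomials $f(u)=\sum_jc_je^{iju}$ and $f'(u)=\sum_lc'_le^{ilu}$, let $G(f,f')=\sum_{j,l}\bar c_jc'_lG_{jl}$. This form is Hermitian, and $G(1,1)=0$. Let $\gamma$ denote the normal density with mean zero and variance $V$.

\begin{lemma}\label{lem:gain}
Fix $\nu>0$, and put $\kappa=\eta\nu^3/3$. Let $f_1,\ldots,f_L$ be trigonometric polynomials with $\sum_a|f_a|^2\equiv1$. If $z_n:=(m_n-nR)/\sqrt n\to z$, then
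\[
F^*(n,\lfloor e^{m_n}\rfloor)\ge\Pr(S_n\le m_n-n^{1/4})+n^{-1/6}\,\frac{\gamma(z)}{\nu}\sum_aG(f_a,f_a)+o(n^{-1/6}).
\]
\end{lemma}
\begin{IEEEproof}
\emph{The protocol.} Put $T=J^{(n)}-m_n$, $T_{x^n}=\sum_i(K_{x_i})_i-m_n$, and $p_{x^n}=\prod_ip_{x_i}$. Define
\[
\xi_{a,x^n}=\sqrt{p_{x^n}}\,f_a(\nu n^{-1/3}T)\,\phi_{x^n}.
\]
Because $T$ commutes with $\rho^{\otimes n}$ and $\sum_a|f_a|^2\equiv1$, these vectors decompose $\rho^{\otimes n}$. The projector $\mathbf 1[T_{x^n}\le0]$ acts on $A^n$ and has rank at most $e^{m_n}$ there.

Let $b=n^{1/4}$. Let $\zeta$ equal $1$ on $(-\infty,-b]$, equal $0$ on $[0,\infty)$, and be linear in between. By Lemma~\ref{lem:trunc}, the fidelity is at least $\sum_{a,x^n}\bra{\xi_{a,x^n}}\zeta(T_{x^n})\ket{\xi_{a,x^n}}$. With $\zeta(T)$ in place of $\zeta(T_{x^n})$, this sum would be $\tr\rho^{\otimes n}\zeta(T)\ge\Pr(S_n\le m_n-b)$.

After expanding the $f_a$, it therefore suffices to prove the following. For fixed integers $j,l$, with $s=j\nu n^{-1/3}$ and $s'=l\nu n^{-1/3}$,
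\begin{equation}\label{eq:goal}
d_n:=\sum_{x^n}p_{x^n}\bra{\phi_{x^n}}e^{-isT}\big(\zeta(T_{x^n})-\zeta(T)\big)e^{is'T}\ket{\phi_{x^n}}
=n^{-1/6}\Big(\frac{\gamma(z)}\nu G_{jl}+o(1)\Big).
\end{equation}

\emph{Fourier representation.} Fourier inversion for the derivative of $\zeta$ gives the absolutely convergent formula
\[
\zeta(u)-\zeta(0)=\frac1{2\pi}\int\Upsilon(bt)\,\frac{e^{itu}-1}{-it}\,dt.
\]
Let $\tilde J=J-R$, $\tilde K_x=K_x-R$, and $r=t+s'-s$. Define
\[
\omega=\sum_xp_x\bra{\phi_x}e^{-is\tilde J}e^{it\tilde K_x}e^{is'\tilde J}\ket{\phi_x},\qquad\omega_0=\tr\rho\,e^{ir\tilde J}.
\]
The exponentials factor over the copies, so
\begin{equation}\label{eq:fourier}
d_n=\frac1{2\pi}\int\Upsilon(bt)\,e^{-ir\sqrt nz_n}\,\frac{\omega^n-\omega_0^n}{-it}\,dr.
\end{equation}

\emph{Single-copy expansion.} The difference $\omega-\omega_0$ is an entire function of $(s,t,s')$, and it vanishes at $t=0$. Its Taylor terms are expectations of words in $\tilde J$ and $\tilde K_x$, minus the same expectations with every letter replaced by $\tilde J$. By \eqref{eq:identity}, the first and last letters of a word can be replaced by $\tilde J$. Hence all terms of degree at most two cancel.

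A word of length three contributes $\eta$ if its middle letter is $\tilde K_x$, and zero otherwise. The coefficients of the contributing words sum to $i^3t\Lambda$, where
\[
\Lambda=\frac{t^2}6-\frac{(s-s')t}2-ss'.
\]
With $\mu=|s|+|t|+|s'|$, we conclude that, for $\mu\le1$,
\begin{equation}\label{eq:cubic}
\omega-\omega_0=-i\eta\,t\Lambda+O(|t|\mu^3).
\end{equation}

\emph{Domination.} We have $\omega_0=1-Vr^2/2+O(|r|^3)$ and $\mu=O(|r|+n^{-1/3})$. By \eqref{eq:cubic}, there is a fixed $r_0>0$ such that, for $|r|\le r_0$ and large $n$,
\[
\max\{|\omega|,|\omega_0|\}\le1-Vr^2/4+O(1/n).
\]
We also have $|\omega^n-\omega_0^n|\le n|\omega-\omega_0|\max\{|\omega|,|\omega_0|\}^{n-1}$. Writing $r=u/\sqrt n$, we obtain, on this range,
\begin{equation}\label{eq:dom}
n^{-1/3}\left|\frac{\omega^n-\omega_0^n}{t}\right|=O\big((1+u^2)e^{-Vu^2/8}\big).
\end{equation}
For $|r|>r_0$, we use $|\omega|,|\omega_0|\le1$ and $|\Upsilon(bt)|\le2/(b|t|)$. This range contributes $O(1/b)=o(n^{-1/6})$ to \eqref{eq:fourier}.

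\emph{The limit.} Fix $u$, and let $n\to\infty$ with $r=u/\sqrt n$. Then
\[
n^{1/3}t\to(j-l)\nu,\qquad n^{2/3}\Lambda\to-\frac{\nu^2}3(j^2+jl+l^2),\qquad\Upsilon(bt)\to1,\qquad\omega_0^n\to e^{-Vu^2/2}.
\]
By \eqref{eq:cubic},
\[
n\log\frac\omega{\omega_0}=i\,n^{1/3}t\,\Big(\frac\kappa\nu(j^2+jl+l^2)+o(1)\Big).
\]
Consequently, for $j=l$ as well as for $j\ne l$,
\[
n^{-1/3}\,\frac{\omega^n-\omega_0^n}{-it}\to e^{-Vu^2/2}\,\frac{G_{jl}}\nu.
\]
Substitute $dr=du/\sqrt n$ in \eqref{eq:fourier}, and apply dominated convergence using \eqref{eq:dom}. Since $\frac1{2\pi}\int e^{-iuz-Vu^2/2}du=\gamma(z)$, we obtain \eqref{eq:goal}.
\end{IEEEproof}

The diagonal entries $G_{jj}$ are nonpositive, so any gain must come from interference between frequencies.

\begin{lemma}\label{lem:positive}
For every sufficiently small $\kappa>0$, there are trigonometric polynomials $f_1,f_2,f_3$ with $\sum_a|f_a|^2\equiv1$ and $\sum_aG(f_a,f_a)>0$.
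\end{lemma}
\begin{IEEEproof}
Let $\theta(u)=\sum_{j=1}^3c_je^{iju}$ and $N_q=\sum_jc_jj^q$. The Vandermonde matrix is invertible, so we can choose the $c_j$ such that
\[
N_1=0,\qquad N_2=1,\qquad N_3=i.
\]
Let $h=|\theta|^2$, and set
\[
\Gamma:=G(\theta,\theta)-G(1,h)=\sum_{j,l}\bar c_jc_l\,(G_{jl}-G_{0,l-j}).
\]
Here $G(1,h)$ is real, because $h$ is real and $G_{0,-d}=\overline{G_{0,d}}$. From $\Upsilon(u)=1+iu/2+O(u^2)$,
\begin{align*}
G_{jl}-G_{0,l-j}&=-3\kappa jl-\frac{i\kappa^2}2(j-l)\big[(j^2+jl+l^2)^2-(j-l)^4\big]+O(\kappa^3)\\
&=-3\kappa jl-\frac{3i\kappa^2}2\big(2j^4l-3j^3l^2+3j^2l^3-2jl^4\big)+O(\kappa^3).
\end{align*}
When we sum against $\bar c_jc_l$, every term containing $N_1$ vanishes. Thus
\[
\Gamma=-\frac{9i\kappa^2}2\big(\bar N_2N_3-\bar N_3N_2\big)+O(\kappa^3)=9\kappa^2+O(\kappa^3).
\]
Fix $\kappa$ small enough that $\Gamma>0$.

Let $h_{\max}=\max_uh(u)$. By the Fej\'er-Riesz theorem, every nonnegative trigonometric polynomial is the squared modulus of a trigonometric polynomial. So there is a trigonometric polynomial $\psi$ with $|\psi|^2=(h_{\max}^2-h^2)/4$. For $\delta>0$, put
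\[
(f_1,f_2,f_3)=\frac{(1-\delta^2h/2,\ \delta\theta,\ \delta^2\psi)}{\sqrt{1+\delta^4h_{\max}^2/4}}.
\]
Then $\sum_a|f_a|^2\equiv1$ exactly. Moreover, $\sum_aG(f_a,f_a)=\delta^2\Gamma+O(\delta^4)$, which is positive for small $\delta$.
\end{IEEEproof}

Since $\eta>0$, we can choose $\nu$ so that Lemma~\ref{lem:positive} applies to $\kappa=\eta\nu^3/3$. Let $c_0=\nu^{-1}\sum_aG(f_a,f_a)>0$, $c_2=c_0/2$, and
\[
m_n=nR+\sqrt{nV}\,\Q^{-1}(\varepsilon)-c_2n^{1/3}.
\]
Then $z=\sqrt V\Q^{-1}(\varepsilon)$, and \eqref{eq:BE} gives
\[
\Pr(S_n\le m_n-n^{1/4})=1-\varepsilon-c_2\gamma(z)n^{-1/6}+o(n^{-1/6}).
\]
By Lemma~\ref{lem:gain}, $F^*(n,\lfloor e^{m_n}\rfloor)\ge1-\varepsilon+c_2\gamma(z)n^{-1/6}+o(n^{-1/6})$. This exceeds $1-\varepsilon$ for large $n$, which proves Theorem~\ref{thm:third}. \qed

\section{On Two-Qubit States}\label{sec:qubits}

For two qubits, all the quantities above can be evaluated. For $0\le C\le1$, let
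\[
q=\frac{1+\sqrt{1-C^2}}2,\qquad\mathcal E(C)=-q\log q-(1-q)\log(1-q),\qquad\mathcal V(C)=q(1-q)\log^2\frac q{1-q}.
\]
The function $\mathcal E$ is increasing and convex. We use the following two results.

\begin{proposition}[\cite{Woo}]\label{prop:woo}
A two-qubit state of concurrence $C$ has $E_F=\mathcal E(C)$, and it has an optimal ensemble in which every vector has concurrence $C$.
\end{proposition}

\begin{proposition}[\cite{Dong}]\label{prop:dong}
Every two-qubit state satisfies $E_C=E_F$.
\end{proposition}

Let $\beta_0=(\ket{00}+\ket{11})/\sqrt2$, and let $\beta_j=(\sigma_j\otimes I)\beta_0$ for the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. We call $\rho$ \emph{filtered Bell-diagonal} if
\begin{equation}\label{eq:normal}
\rho=L\Big(\sum_{j=0}^3\lambda_j\ket{\beta_j}\bra{\beta_j}\Big)L^\dagger,\qquad L=L_A\otimes L_B,\quad\det L_A=\det L_B=1.
\end{equation}
We may assume that $\lambda_0$ is the largest weight. Only a nongeneric family of rank-deficient states fails to have this form \cite{VDD}.

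\begin{corollary}\label{cor:qubits}
Let $\rho$ be a two-qubit state of concurrence $0<C<1$ that has full rank or is filtered Bell-diagonal. Then, for every $0<\varepsilon<1$,
\[
\log M^*(n,\varepsilon)=n\mathcal E(C)+\sqrt{n\mathcal V(C)}\,\Q^{-1}(\varepsilon)+O(n^{1/3}).
\]
If $\rho$ is Bell-diagonal, then
\[
\log M^*(n,\varepsilon)=n\mathcal E(C)+\sqrt{n\mathcal V(C)}\,\Q^{-1}(\varepsilon)-\Theta(n^{1/3}).
\]
\end{corollary}
\begin{IEEEproof}
A full-rank state is regular by Proposition~\ref{prop:dong} and Lemma~\ref{lem:fullrank}.

Next, let $\rho$ have the form \eqref{eq:normal}. Then $C=\lambda_0-\lambda_1-\lambda_2-\lambda_3$ \cite{VDD}. Put
\[
W=(L^\dagger)^{-1}\big(2\ket{\beta_0}\bra{\beta_0}-I\big)L^{-1},\qquad J=\mathcal E(C)I+\mathcal E'(C)(W-CI).
\]
For a unit vector $\phi$, let $s_1,s_2$ be the Schmidt coefficients of $L^{-1}\phi$. Then
\[
\bra\phi W\ket\phi\le(s_1+s_2)^2-s_1^2-s_2^2=2s_1s_2.
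\]
The right side is the concurrence of $\phi$, because the filters have determinant one. Since $\mathcal E$ is increasing and convex and $\tr\rho W=C$, the operator $J$ is supporting at $\rho$.

Now add $\delta>0$ to every $\lambda_j$ and renormalize. The resulting state has full rank and the same $W$, and its concurrence tends to $C$ as $\delta\to0$. Its unique supporting operator is given by the same formula, and it satisfies \eqref{eq:weak}. Letting $\delta\to0$ for each fixed $n$ shows that $J$ satisfies \eqref{eq:weak}. So $\rho$ is regular.

In both cases, \eqref{eq:moments} and Proposition~\ref{prop:woo} give $V=\mathcal V(C)>0$. The first claim follows from Theorem~\ref{thm:second}.

Finally, let $\rho$ be Bell-diagonal. After a local unitary we have $L=I$ and $\lambda_0=(1+C)/2$, and $J$ commutes with $\rho$. For each $j\ge1$ with $\lambda_j>0$, take
\[
\phi_{j,\pm}=\sqrt{\lambda_0}\,\beta_0\pm\sqrt{1-\lambda_0}\,\beta_j\quad\text{with probability}\quad\frac{\lambda_j}{2(1-\lambda_0)}.
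\]
These vectors form an ensemble of $\rho$. Their marginals $(I\pm\sqrt{1-C^2}\,\sigma_j)/2$ are invertible and have entropy $\mathcal E(C)$, so the ensemble is optimal.

Both $K_{j,\pm}$ and $J$ preserve the span of $\beta_0$ and $\beta_j$. In this basis, $J$ is diagonal with distinct eigenvalues, while $K_{j,\pm}$ has a nonzero off-diagonal entry. By Lemma~\ref{lem:identity}, the restriction of $K_{j,\pm}-J$ to the span is therefore positive semidefinite, with kernel spanned by $\phi_{j,\pm}$. The vector $J\phi_{j,\pm}$ lies in the span and is not parallel to $\phi_{j,\pm}$. Hence $\eta>0$, and Theorem~\ref{thm:third} applies.
\end{IEEEproof}

For a pure state, $F^*(n,M)$ is the sum of the $M$ largest squared Schmidt coefficients of the $n$ copies. Dilution is then equivalent to fixed-length source coding, whose remainder is $O(\log n)$ \cite{Strassen}. Thus, at any fixed fidelity in $(0,1)$, $n$ copies of an entangled mixed Werner state cost $\Theta(n^{1/3})$ fewer ebits than $n$ copies of a pure state with the same concurrence.

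\section{Discussion}\label{sec:discussion}

We determined the dispersion of entanglement dilution for regular states, and the order of the next term for Bell-diagonal states. Both results rest on the identity \eqref{eq:identity}. It makes the nonlocal operator $J$ and the local operators $K_x$ agree in their first two moments, which fixes the dispersion. Their third moments differ by $\eta$, and this mismatch produces the scale $n^{1/3}$.

Several questions remain. If the cost requires unbounded regularization, the convergence speed of $E_F(\rho^{\otimes n})/n$ enters the problem, and our theorems say nothing about it. Corollary~\ref{cor:qubits} leaves out the exceptional rank-deficient states, such as proper mixtures of $\beta_0$ and $\ket{01}$. When $J$ does not commute with $\rho$, the splitting in Section~\ref{sec:third} changes the target, and we do not know the order of the third term. Even for Bell-diagonal states, we have not found the coefficient of $n^{1/3}$.

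\begin{thebibliography}{99}
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, ``Mixed-state entanglement and quantum error correction,'' \emph{Phys. Rev. A}, vol. 54, p. 3824, 1996.
\bibitem{HHT} P. M. Hayden, M. Horodecki, and B. M. Terhal, ``The asymptotic entanglement cost of preparing a quantum state,'' \emph{J. Phys. A}, vol. 34, p. 6891, 2001.
\bibitem{KH} W. Kumagai and M. Hayashi, ``Second-order asymptotics of conversions of distributions and entangled states based on Rayleigh-normal probability distributions,'' arXiv:1306.4166.
\bibitem{DL} N. Datta and F. Leditzky, ``Second-order asymptotics for source coding, dense coding and pure-state entanglement conversions,'' arXiv:1403.2543.
\bibitem{BD} F. Buscemi and N. Datta, ``Entanglement cost in practical scenarios,'' \emph{Phys. Rev. Lett.}, vol. 106, 130503, 2011.
\bibitem{Kondra} T. V. Kondra, R. Brinster, H. Kampermann, D. Bru\ss, and N. Wyderka, ``Very strong irreversibility of quantum entanglement,'' arXiv:2607.27195.
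\bibitem{GA} Y. Gao and G. Adesso, ``Gaussian is all you need: R\'enyi optimizers and optical channel simulation,'' arXiv:2611.33955.
\bibitem{FWTD} K. Fang, X. Wang, M. Tomamichel, and R. Duan, ``Non-asymptotic entanglement distillation,'' arXiv:1706.06221.
\bibitem{VDC} G. Vidal, W. D\"ur, and J. I. Cirac, ``Entanglement cost of bipartite mixed states,'' \emph{Phys. Rev. Lett.}, vol. 89, 027901, 2002.
\bibitem{Dong} D.-D. Dong, X.-K. Song, L. Ye, G. Adesso, and D. Wang, ``Entanglement cost of an arbitrary state of two qubits,'' arXiv:2611.40180.
\bibitem{Wat} S. Watanabe, ``Second-order region for Gray-Wyner network,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 2, 2017.
\bibitem{KV} V. Kostina and S. Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 6, 2012.
\bibitem{GE} W. Gu and M. Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE ISIT}, 2009.
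\bibitem{AKLV} I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, ``An area law and sub-exponential algorithm for 1D systems,'' arXiv:1301.1162.
\bibitem{KAAV} T. Kuwahara, I. Arad, L. Amico, and V. Vedral, ``Local reversibility and entanglement structure of many-body ground states,'' \emph{Quantum Sci. Technol.}, vol. 2, 015005, 2017.
\bibitem{AB} K. M. R. Audenaert and S. L. Braunstein, ``On strong superadditivity of the entanglement of formation,'' \emph{Commun. Math. Phys.}, vol. 246, p. 443, 2004.
\bibitem{Pom} A. A. Pomeransky, ``Strong superadditivity of the entanglement of formation follows from its additivity,'' \emph{Phys. Rev. A}, vol. 68, 032317, 2003.
\bibitem{Shor} P. W. Shor, ``Equivalence of additivity questions in quantum information theory,'' \emph{Commun. Math. Phys.}, vol. 246, p. 453, 2004.
\bibitem{Nielsen} M. A. Nielsen, ``Conditions for a class of entanglement transformations,'' \emph{Phys. Rev. Lett.}, vol. 83, p. 436, 1999.
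\bibitem{TH} B. M. Terhal and P. Horodecki, ``Schmidt number for density matrices,'' \emph{Phys. Rev. A}, vol. 61, 040301, 2000.
\bibitem{Woo} W. K. Wootters, ``Entanglement of formation of an arbitrary state of two qubits,'' \emph{Phys. Rev. Lett.}, vol. 80, p. 2245, 1998.
\bibitem{VDD} F. Verstraete, J. Dehaene, and B. De Moor, ``Local filtering operations on two qubits,'' \emph{Phys. Rev. A}, vol. 64, 010101, 2001.
\bibitem{Strassen} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp. 689--723.
\end{thebibliography}

\end{document}
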